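# Quantum Q-systems and spherical nil-DAHAs for all root systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Francesco and Kedem proved that Gaussian translates of $q$-Whittaker Macdonald operators solve the quantum Q-systems of classical type. We prove this uniformly for every affine type whose Q-system comes from a cluster algebra, including all exceptional types. We then prove that the quantum upper cluster algebra of the Q-system is the whole spherical nil-DAHA. As a consequence we determine all conserved Laurent polynomials of these Q-systems.

## 1. Introduction

### 1.1 Previous results

The Q-system of every affine type other than $A_{2N}^{(2)}$ is a sequence of cluster mutations [DK09, Wi], so it has a natural quantization [BZ, Li]. The strongest results I know on realizing these systems are the following.

* Di Francesco and Kedem [DK] solved the quantum Q-systems of all classical affine types, including $A_{2N}^{(2)}$, by $q$-difference operators. They also obtained raising operators and conserved quantities. Their proof is case by case and uses Koornwinder theory.
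* Dumanski [Du] constructed the Q-system relations as exact sequences of perverse coherent sheaves on the affine Grassmannian in simply-laced types.
* Williams [Wi] proved integrability at $q=1$ in simply-laced and twisted types.
* Cautis and Williams [CW] identified the equivariant K-theory of the affine Grassmannian of $GL_n$ with a quantum cluster algebra. They conjectured an analogue for other groups [CW, Conjecture 1.10]. Schrader and Shapiro [SS] obtained upper cluster structures for quiver gauge theories, whose gauge groups are products of general linear groups.

### 1.2 Notation

Let $R$ be a reduced irreducible root system, with simple roots $\alpha_a$ and fundamental weights $\omega_a$ for $a\in I$. Let $W,w_0,P,P_+,\rho$ have their usual meanings. Put $Q_+=\sum\mathbb Z_{\ge0}\alpha_a$, and write $\mu\le\lambda$ if $\lambda-\mu\in Q_+$. Fix one of two cases.

* **(U)** Long roots have $(\alpha,\alpha)=2$, and $t_\alpha=2/(\alpha,\alpha)$. This gives the untwisted types.
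* **(T)** Short roots have $(\alpha,\alpha)=2$, and $t_\alpha=1$. For $R=B_N,C_N,F_4,G_2$ this gives $D_{N+1}^{(2)},A_{2N-1}^{(2)},E_6^{(2)},D_4^{(3)}$. For simply-laced $R$ it agrees with (U).

Put $\alpha^*=t_\alpha\alpha$, $u_\alpha=(\alpha^*,\alpha)/2$ and $q_\alpha=q^{u_\alpha}$. For $\alpha=\alpha_a$ write $t_a,u_a,q_a$. The $\alpha^*$ form a root system $R^*$ with fundamental weights $\omega_a^*=t_a\omega_a$. Define $P^*\subset P$, $P_+^*$ and $Q_+^*$ accordingly. Then $(\omega_a^*,\alpha_b)=(\alpha_a^*,\omega_b)=u_a\delta_{ab}$. Set
$$\Lambda_{ab}=(\omega_a^*,\omega_b),\qquad \alpha_a=\sum_bC_{ba}\omega_b,\qquad \alpha_a^*=\sum_bC^*_{ba}\omega_b^*,\qquad m_{ab}=-C^*_{ba}.$$

Choose a positive integer $m$ with $m(P,P)\subset2\mathbb Z$. Let $\Bbbk=\mathbb Z[q^{\pm1/m}]$, let $\mathbb K$ be its fraction field, and let $V=\Bbbk[P]^W$. The extended affine Weyl group $\widehat W=P^*\rtimes W$ acts on $\Bbbk[P]$, with translations $\Gamma_\nu x^\mu=q^{(\nu,\mu)}x^\mu$.

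The affine roots are $\xi=\alpha+ku_\alpha\delta$, with gradient $\bar\xi=\alpha$. We put $x^\delta=q^{-1}$. The reflection $s_\xi=\Gamma_{-k\alpha^*}s_\alpha$ sends $x^\mu$ to $x^{\mu-(\mu,\alpha^\vee)\xi}$. The simple affine roots are the $\alpha_a$ and $\alpha_0=\delta-\theta$, where $\theta$ is the dominant root with $\theta^*$ short.

Let $\mathcal O$ be $\Bbbk[P]$ with all $1-x^\xi$ inverted. Define
$$\mathcal D=\mathcal O\rtimes P^*,\qquad \mathcal A=\{D\in\mathcal D: DV\subset V\}.$$
By Lemma 2.1 below, $\mathcal A$ is the spherical nil-DAHA.

The Demazure operators are $\partial_i=(1-x^{-\alpha_i})^{-1}(1-x^{-\alpha_i}s_i)$. For a reduced expression $w=s_{i_1}\cdots s_{i_l}\sigma$ with $\sigma$ of length zero, put $\partial_w=\partial_{i_1}\cdots\partial_{i_l}\sigma$. The operator
$$e=\partial_{w_0}=\sum_{w\in W}\prod_{\alpha>0}(1-x^{-w\alpha})^{-1}\,w$$
projects $\Bbbk[P]$ onto $V$. Define $\operatorname{Res}:\mathcal O\rtimes\widehat W\to\mathcal D$ by $f\Gamma_\nu w\mapsto f\Gamma_\nu$ for $w\in W$. For $\nu\in P_+^*$ and $a\in I$ put
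$$D_\nu=\operatorname{Res}(e\,\partial_{\Gamma_\nu}),\qquad K_a^-=\operatorname{Res}(e\,x^{-\omega_a}\partial_{\Gamma_{\omega_a^*}}),\qquad K_a^+=\operatorname{Res}(\partial_{\Gamma_{w_0\omega_a^*}}x^{w_0\omega_a}).$$

Conjugation by Cherednik's Gaussian is the automorphism $\tau$ of $\mathcal O\rtimes\widehat W$ that fixes $\mathcal O$ and $W$ and satisfies $\tau(\Gamma_\nu)=q^{(\nu,\nu)/2}x^\nu\Gamma_\nu$.

Let $\Pi_\lambda=P_\lambda(x;q,\infty)=P_\lambda(x;q^{-1},0)$ be the $q$-Whittaker polynomials. Finally, if $Z_iZ_j=q^{c_{ij}}Z_jZ_i$, put $:\!Z_1\cdots Z_l\!:\;=q^{-\frac12\sum_{i<j}c_{ij}}Z_1\cdots Z_l$.

### 1.3 Results

**Theorem A.** *There is a unique family $\mathcal Q_{a,n}\in\mathcal A$, for $a\in I$ and $n\in\mathbb Z$, with*
$$\mathcal Q_{a,0}=D_{\omega_a^*},\qquad \mathcal Q_{a,\pm1}=q^{-\Lambda_{aa}/2}K_a^\pm,\qquad \mathcal Q_{a,n+t_a}=\tau(\mathcal Q_{a,n}).$$
*It satisfies the quantum Q-system*
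$$\mathcal Q_{a,n}\mathcal Q_{b,n'}=q^{n'\Lambda_{ab}-n\Lambda_{ba}}\mathcal Q_{b,n'}\mathcal Q_{a,n}\qquad\text{if }\Big|\frac n{t_a}-\frac{n'}{t_b}\Big|<\frac1{t_a}+\frac1{t_b},\tag{1.1}$$
$$q^{\Lambda_{aa}}\mathcal Q_{a,n+1}\mathcal Q_{a,n-1}=\mathcal Q_{a,n}^2\;-\;:\!\prod_{b\ne a}\prod_{k=0}^{m_{ab}-1}\mathcal Q_{b,\lfloor nt_b/t_a+k/m_{ab}\rfloor}\!:\,.\tag{1.2}$$
*Moreover $D_\nu\Pi_\lambda=q^{(\nu,\lambda)}\Pi_\lambda$, and*
$$K_a^+\Pi_\lambda=q^{(\omega_a^*,\lambda+\omega_a)}\Pi_{\lambda+\omega_a},\qquad K_a^-\Pi_\lambda=q^{(\omega_a^*,\lambda)}\big(1-q^{-(\alpha_a^*,\lambda)}\big)\Pi_{\lambda-\omega_a}.\tag{1.3}$$

Let $\operatorname{ht}$ be the linear form with $\operatorname{ht}\alpha_a^*=1$ for all $a$. It takes values in $\frac12\mathbb Z$ on $P^*$. Put $\chi(\nu)=\exp(\pi\mathrm i\operatorname{ht}\nu)\,q^{(\nu,\rho)/2}$, which is a unit of $\Bbbk[\mathrm i]$.

**Theorem B.** *The elements $\chi(\omega_a^*)\mathcal Q_{a,0}$ and $\chi(\omega_a^*)\mathcal Q_{a,1}$ form a quantum seed with exchange matrix*
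$$B=\begin{pmatrix}C-C^*&C^*\\-C&0\end{pmatrix}.$$
*Every $\chi(\omega_a^*)\mathcal Q_{a,n}$ is a cluster variable. The quantum upper cluster algebra of this seed over $\Bbbk[\mathrm i]$ equals $\mathcal A\otimes_{\mathbb Z}\mathbb Z[\mathrm i]$.*

Up to an overall sign, $B$ is the usual exchange matrix of the Q-system. The scalar $\mathrm i$ only absorbs the minus sign in (1.2).

**Corollary C.** *A Laurent polynomial over $\Bbbk$ in the $\mathcal Q_{a,0},\mathcal Q_{a,1}$ is invariant under the evolution $\mathcal Q_{a,n}\mapsto\mathcal Q_{a,n+t_a}$ if and only if it is multiplication by an element of $V$. Every element of $V$ occurs. Thus the conserved Laurent polynomials form a commutative polynomial ring in $|I|$ generators.*

**What is new.** In classical types, $q^{-n\Lambda_{aa}/2}\mathcal Q_{a,n}$ are the operators of [DK], with $q$ replaced by $q^{1/2}$ for $D_{N+1}^{(2)}$. Theorem A adds all seven exceptional affine types, so together with [DK] every affine type is now covered. The types $F_4^{(1)}$ and $G_2^{(1)}$ lie outside all the results in §1.1. To my knowledge, Theorem B is new outside type $A$, even for classical types.

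By Kostant–Kumar localization, $\mathcal A$ is the equivariant K-theory ring of the corresponding affine Grassmannian ([KK]; see [FT, §3] for case (T)). We do not use this. It does show that Theorem B is a Grothendieck-ring form of the Cautis–Williams conjecture, with the upper cluster algebra. I do not prove their categorical statement, or that the ordinary and upper cluster algebras coincide.

**Method.** As in [DK], we compute the Fourier transform of the Gaussian. In case (T) the answer is a form of the known fermionic recursion [FFJMM, BF]. Our derivation uses no explicit Hamiltonians. A degree estimate bounds the support of the transform on one side, and adjointness bounds it on the other. What remains lives on the subsystem generated by the short simple roots. That last reduction was suggested by Naoi's work on Weyl modules [Na].

## 2. The algebra $\mathcal A$

Put $\operatorname{Inv}(w)=\{\xi>0:w^{-1}\xi<0\}$ and
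$$\mathsf r_\xi=(1-x^\xi)^{-1}+(1-x^{-\xi})^{-1}s_\xi .$$
Since $\partial_i=\mathsf r_{\alpha_i}s_i$, a reduced expression gives Cherednik's factorization
$$\partial_w=\mathsf r_{\xi_1}\cdots\mathsf r_{\xi_l}\,w=\prod_{\xi\in\operatorname{Inv}(w)}(1-x^\xi)^{-1}\,w+(\text{terms of smaller length}).\tag{2.1}$$
Here $\xi_1,\dots,\xi_l$ list $\operatorname{Inv}(w)$ in the order in which the corresponding minimal gallery crosses their walls. For $\nu\in P_+^*$,
$$\begin{aligned}\operatorname{Inv}(\Gamma_\nu)&=\{-\alpha+ku_\alpha\delta:\ \alpha>0,\ 1\le k\le(\nu,\alpha)/u_\alpha\},\\ \operatorname{Inv}(\Gamma_{w_0\nu})&=\{\alpha+ku_\alpha\delta:\ \alpha>0,\ 0\le k<-(w_0\nu,\alpha)/u_\alpha\}.\end{aligned}\tag{2.2}$$

The next lemma is a version of a theorem of Kostant and Kumar [KK].

**Lemma 2.1.** *The elements of $\mathcal O\rtimes\widehat W$ preserving $\Bbbk[P]$ form the ring $\mathcal H=\bigoplus_w\Bbbk[P]\partial_w$.*

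*Proof.* Each $\partial_w$ preserves $\Bbbk[P]$. Conversely, let $h=\sum h_vv$ preserve $\Bbbk[P]$, and let $w$ have maximal length in its support. For $f\in\Bbbk[P]$, the operator $hf-v(f)h$ also preserves $\Bbbk[P]$ and has no $v$-term. Eliminating all $v\ne w$ in the support in this way gives
$$h_w\prod_{v\ne w}\big(x^{\mu_v}-vw^{-1}(x^{\mu_v})\big)\in\Bbbk[P]\qquad\text{for all choices of }\mu_v\in P.$$

Let $\pi$ be a prime factor of $1-x^\xi$, with $\xi>0$. The monomials $q^cx^\mu$ congruent to $1$ modulo $\pi$ form a group of rank one, so they are rational powers of $x^\xi$. Suppose $g\in\widehat W$ fixes every monomial modulo $\pi$. Then its linear part is $1$ or $s_{\bar\xi}$. No nonzero translation has this property, so $g\in\{1,s_\xi\}$.

Hence for $v\ne s_\xi w$ we can choose the factor above prime to $\pi$. For $v=s_\xi w$ we can make it a unit times $1-x^\xi$. By maximality, this last case occurs only if $\xi\in\operatorname{Inv}(w)$. Therefore $f=h_w\prod_{\xi\in\operatorname{Inv}(w)}(1-x^\xi)$ lies in $\Bbbk[P]$. Subtract $f\partial_w$ and use induction. ∎

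By linear independence of characters, an element of $\mathcal D$ is determined by its action on $V$. So elements of $\mathcal A$ commute with $W$, and $D\mapsto De$ is an isomorphism $\mathcal A\to e\mathcal He$ with inverse $\operatorname{Res}$.

We have $\tau^{\pm1}(s_0)=x^{\mp\alpha_0}s_0$, so $\tau^{\pm1}(\partial_0)$ preserves $\Bbbk[P]$. The same holds for the images of the other generators of $\mathcal H$. Thus $\tau\mathcal H=\mathcal H$ and $\tau\mathcal A=\mathcal A$.

**Adjoints.** Regard $q$ as a transcendental real number greater than $1$. Then $\Delta=\prod_{\xi>0}(1-x^\xi)$ is holomorphic on the torus. Let $\varsigma=-w_0$, and put
$$\langle f,g\rangle=\operatorname{ct}(f\,\varsigma(g)\,\Delta),$$
where ct is the constant term. On $V$ this is Macdonald's scalar product with parameters $(q^{-1},0)$.

We use the standard existence theorem and norm formula [M2, §§5.3, 5.8], specialized at $t=0$. They say that the $\Pi_\lambda$ are monic, triangular in dominance order and pairwise orthogonal, and that
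$$\frac{\langle\Pi_\lambda,\Pi_\lambda\rangle}{\langle1,1\rangle}=N_\lambda:=\prod_a\prod_{k=1}^{(\lambda,\alpha_a^\vee)}(1-q_a^{-k}).\tag{2.3}$$

For $w\in\widehat W$, the ratio $w(\Delta)/\Delta$ is a signed monomial. So $f^\dagger=f$ and $w^\dagger=\Delta^{-1}w^{-1}\Delta$ define an anti-involution of $\mathcal O\rtimes\widehat W$. On generators one checks that
$$\partial_w^\dagger=\partial_{w^{-1}},\qquad (\tau h)^\dagger=\tau^{-1}(h^\dagger).$$
The function $\Delta/(1-x^{\alpha_i})$ is holomorphic and $s_i$-invariant, so $\operatorname{ct}(\partial_i(f)g\Delta)$ is symmetric in $f$ and $g$. Length-zero elements preserve $\Delta$ and ct. Hence $h^*=\varsigma h^\dagger\varsigma$ is the adjoint of $h\in\mathcal H$. Restricting to $e\mathcal He$, we find that every $D\in\mathcal A$ has an adjoint $D^*\in\mathcal A$, and
$$(\tau D)^*=\tau^{-1}(D^*).\tag{2.4}$$

## 3. Raising and lowering operators

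In type $A$, the $K_a^\pm$ are limits of the Kirillov–Noumi operators [KN], up to normalization.

**Proposition 3.1.** *The operators $D_\nu$ and $K_a^\pm$ lie in $\mathcal A$, and they act on $\Pi_\lambda$ as stated in Theorem A. The coefficient of $\Gamma_\nu$ in $D_\nu$ is*
$$c_\nu=\prod_{\alpha>0}\ \prod_{0\le k<(\nu,\alpha)/u_\alpha}(1-q_\alpha^{-k}x^{-\alpha})^{-1}.\tag{3.1}$$

*Proof.* Let $(\nu,\omega)$ be either $(\nu,0)$ with $\nu\in P_+^*$, or $(\omega_a^*,\omega_a)$. Put $\nu'=w_0\nu$. The operators
$$K^-=\operatorname{Res}(e\,x^{-\omega}\partial_{\Gamma_\nu}),\qquad K^+=\operatorname{Res}(e\,\partial_{\Gamma_{\nu'}}x^{w_0\omega})$$
lie in $\mathcal A$ and are mutually adjoint.

The factor $e$ in $K^+$ may be omitted. Indeed, if $(\nu',\alpha_b)<0$, then $\partial_b\partial_{\Gamma_{\nu'}}=\partial_{\Gamma_{\nu'}}$ by (2.2). If $(\nu',\alpha_b)=0$, then $\partial_b$ commutes with $\partial_{\Gamma_{\nu'}}$ and with $x^{w_0\omega}$. So $\partial_{\Gamma_{\nu'}}x^{w_0\omega}$ already preserves $V$.

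Let $L_\lambda$ be the span of the $x^\mu$ with $w\mu\le\lambda$ for all $w\in W$. We have
$$\mathsf r_\xi x^\mu=x^\mu\,\frac{1-x^{(1-n)\xi}}{1-x^\xi},\qquad n=(\mu,\bar\xi^\vee).$$
This shows that $\mathsf r_\xi$ preserves $L_\lambda$. If $\bar\xi>0$, it also preserves the coefficient of $x^{w_0\lambda}$ on $L_\lambda$. By (2.1) and (2.2),
$$K^+\Pi_\lambda\in q^{(\nu,\lambda+\omega)}\Pi_{\lambda+\omega}+\sum_{\kappa<\lambda+\omega}\mathbb K\,\Pi_\kappa .$$

Next let $x^\mu\in L_\kappa$. Then $e\,x^{\mu-\omega}$ is zero or, up to sign, a Weyl character with highest weight $w(\mu+\rho-\omega)-\rho$ for some $w\in W$. Since $\rho-\omega$ is dominant, this weight is at most $\kappa-\omega$. So $K^-\Pi_\kappa$ involves only $\Pi_\lambda$ with $\lambda\le\kappa-\omega$.

By adjointness, the lower terms in $K^+\Pi_\lambda$ therefore vanish. Adjointness and (2.3) then give the formula for $K^-$. In particular, $K^+=K^-=D_\nu$ when $\omega=0$.

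Finally, $\Gamma_{\nu'}$ is the shortest element of $\Gamma_{\nu'}W$. Its coefficient in $D_\nu=\operatorname{Res}\partial_{\Gamma_{\nu'}}$ is thus the leading coefficient in (2.1). Conjugating by $w_0$ gives (3.1). ∎

In particular, the $D_\nu$ commute.

*Remark.* The operator $D_\nu$ is the Whittaker limit of the Macdonald–Cherednik operator $\sum_{\eta\in W\nu}Y^\eta$ of [Ch, M2], taken with eigenvalues $\sum_\eta q^{(\eta,\lambda)}t^{\operatorname{ht}\eta}$. Each $Y^\eta$ contains $2\operatorname{ht}\nu$ Hecke generators or inverses. So after multiplication by $t^{-\operatorname{ht}\nu}$ the operator has a limit as $t\to\infty$, and this limit has the same eigenvalues as $D_\nu$.

## 4. The Fourier transform and a degree estimate

Put $z_a=x^{-\alpha_a}$ and $y_a=\Gamma_{-\alpha_a^*}$. We expand elements of $\mathcal O$ in the $z_a$. Each $(1-x^\xi)^{-1}$ then lies in $\Bbbk[[z]]$.

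Let $\mathcal Z$ be the ring of series $\sum_{\beta\in Q_+}x^{-\beta}f_\beta$, where each $f_\beta$ is a finite $\mathbb K$-linear combination of translations. By (2.1), $D_\nu\in\mathcal Z$. For $J\subset I$, let $[\,\cdot\,]_J$ be the endomorphism of $\mathcal Z$ that sets $z_a=0$ for $a\notin J$. Write $R_J,W_J,e_J$ for the objects attached to the subsystem generated by $J$.

For connected $J$, let $\theta_J$ be the $J$-dominant root of $R_J$ with $\theta_J^*$ short in $R_J^*$. Define
$$E_J=\sum_{\beta\in W_J\theta_J}\ \prod_{\substack{\alpha\in R_J\\(\alpha,\beta)>0}}\frac1{1-x^{-\alpha}}\cdot\frac{1}{1-q_\beta^{-1}x^{-\beta}}\,\big(\Gamma_{\beta^*}-q_\beta^{-1}x^{-\beta}\big).\tag{4.1}$$
This is a limit of Macdonald's quasi-minuscule operator for $R_J$ [M1].

**Lemma 4.1.** *We have $[D_\nu]_\emptyset=\Gamma_\nu$. Let $J'$ be a component of $J$, and let $\nu\in P_+^*$ be such that $\nu-\theta_{J'}^*$ is orthogonal to $R_J$. Then $[D_\nu]_J=E_{J'}\Gamma_{\nu-\theta_{J'}^*}$.*

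*Proof.* For $\bar\xi\notin R_J$, the series $[(1-x^\xi)^{-1}]_J$ is $1$ if $\bar\xi<0$ and $0$ if $\bar\xi>0$. Expand $e\,\mathsf r_{\xi_1}\cdots\mathsf r_{\xi_l}\Gamma_\nu$ from left to right, moving all functions to the left. The factor $e$ reduces to $e_J$. All $\bar\xi_j$ are negative, and $W_J$ preserves the negative roots outside $R_J$. By induction, the surviving group elements have linear part in $W_J$, and each $\mathsf r_{\xi_j}$ with $\bar\xi_j\notin R_J$ contributes $1$. Thus
$$[D_\nu]_J=\operatorname{Res}\Big(e_J\prod_{\bar\xi_j\in R_J}\mathsf r_{\xi_j}\cdot\Gamma_\nu\Big).$$
This proves the first claim.

For the second, write $\vartheta=\theta_{J'}$. The walls that remain are those crossed, in order, by a minimal gallery for the affine arrangement of $R_J$. This gallery goes from the fundamental alcove to its translate by $\nu$, which is also its translate by $\vartheta^*$. So $\prod\mathsf r_{\xi_j}\cdot\Gamma_{\vartheta^*}$ is the Demazure operator of $\Gamma_{\vartheta^*}$ for $R_J$.

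Now $\Gamma_{\vartheta^*}=s_\xi s_\vartheta$, where $\xi=u_\vartheta\delta-\vartheta$ is a simple affine root for $R_J$, and the lengths add. The restriction of this Demazure operator is therefore $(1-x^\xi)^{-1}(\Gamma_{\vartheta^*}-x^\xi)$. Apply $e_J$, summing first over the stabilizer of $\vartheta$. This gives (4.1). ∎

Fix a regular $\nu\in P_+^*$. We have $\Gamma_\nu x^{-\beta}=q^{-(\nu,\beta)}x^{-\beta}\Gamma_\nu$ and $[D_\nu]_\emptyset=\Gamma_\nu$. Recursion on $\beta$ therefore gives a unique $U\in\mathcal Z$ with $[U]_\emptyset=1$ and $D_\nu U=U\Gamma_\nu$.

For any $\nu'\in P_+^*$, the series $U^{-1}D_{\nu'}U$ commutes with $\Gamma_\nu$, so it equals its $z$-free part $\Gamma_{\nu'}$. Similarly, $U^{-1}\Pi_\lambda\in x^\lambda\mathbb K[[z]]$ is a monic eigenvector of $\Gamma_\nu$, so it equals $x^\lambda$. Thus
$$D_\nu U=U\Gamma_\nu\quad(\nu\in P_+^*),\qquad \Pi_\lambda=Ux^\lambda\quad(\lambda\in P_+).\tag{4.2}$$
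So $U$ is the universal solution of [DK], written as an operator.

Let $\mathcal C\subset\mathcal Z$ be the subring of series in the monomials $\prod_a z_a^{k_a}\prod_a y_a^{l_a}$ with $0\le l_a\le k_a$ for all $a$.

**Proposition 4.2.** *We have $U\in\mathcal C$.*

*Proof.* **Step 1: $E_J\in\mathcal C\,\Gamma_{\theta_J^*}$ for connected $J$.** Write $\vartheta=\theta_J$, and let $\eta\mapsto\eta^\sharp$ be the linear map $\alpha_a^*\mapsto\alpha_a$. Each $\Gamma_\eta$ occurring in (4.1) has $\vartheta^*-\eta\in Q_+^*$. We must show that its coefficient has order at least $(\vartheta^*-\eta)^\sharp$. Here "order at least $\kappa$" means membership in $x^{-\kappa}\Bbbk[[z]]$.

For $\beta\in W_J\vartheta$, let $n(\beta)$ be the sum of the positive $\alpha\in R_J$ with $(\alpha,\beta)<0$. The product over $\alpha$ in (4.1) has order at least $n(\beta)$. We claim that
$$n(\beta)\ge(\vartheta^*-\beta^*)^\sharp\quad\text{if }\beta>0,\qquad n(\beta)\ge(\vartheta^*)^\sharp\quad\text{if }\beta<0.\tag{4.3}$$

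This is clear for $\beta=\vartheta$. Otherwise choose $a\in J$ with $(\beta,\alpha_a)<0$, and put $\beta'=s_a\beta>\beta$. Let $w\in W_J$ be shortest with $w\vartheta=\beta'$. Then $w^{-1}\alpha_a>0$, and $s_aw$ is shortest for $\beta$. Hence
$$n(\beta)=\rho-s_aw\rho\ \ge\ \rho-w\rho+\alpha_a=n(\beta')+\alpha_a.$$
Since $\beta^*$ is short, there are two possibilities. Either $\beta'=\alpha_a=-\beta$, or $\beta$ and $\beta'$ have the same sign and $\beta'^*=\beta^*+\alpha_a^*$. In both cases (4.3) follows by descending induction.

For positive $\beta=\sum\beta_a\alpha_a$ in $W_J\vartheta$, we have $t_\beta\le t_a$ for all $a\in J$. Therefore
$$(\beta^*)^\sharp=\sum_a\beta_a(t_\beta/t_a)\alpha_a\le\beta.\tag{4.4}$$

Now consider the summand of (4.1) indexed by $\beta$.

* If $\beta>0$, the coefficients of $\Gamma_{\beta^*}$ and of $1$ have orders at least $n(\beta)$ and $n(\beta)+\beta$.
* If $\beta<0$, they have orders at least $n(\beta)-\beta$ and $n(\beta)$.

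All four required bounds follow from (4.3) and (4.4). Also $[E_J]_\emptyset=\Gamma_{\vartheta^*}$.

**Step 2.** Let $U_\beta$ be the term of $U$ of $x$-degree $-\beta$, where $\beta\ne0$. Let $J$ be the support of $\beta$, let $J'$ be a component of $J$, and put $\vartheta=\theta_{J'}$. Then $(\vartheta^*,\beta)>0$.

Apply Lemma 4.1 with $\nu=\sum_{a\in J'}u_a^{-1}(\vartheta^*,\alpha_a)\omega_a^*$. Since $\Gamma_{\nu-\vartheta^*}$ commutes with $[U]_J$, equation (4.2) gives $E_{J'}[U]_J=[U]_J\Gamma_{\vartheta^*}$. Write $E_{J'}=\sum_\kappa E_\kappa\Gamma_{\vartheta^*}$, with $E_\kappa$ of $x$-degree $-\kappa$. Then
$$\big(1-q^{-(\vartheta^*,\beta)}\big)U_\beta=\sum_{0<\kappa\le\beta}q^{-(\vartheta^*,\beta-\kappa)}E_\kappa U_{\beta-\kappa}.\tag{4.5}$$
Step 1 and induction give $U_\beta\in\mathcal C$. ∎

**Quantum tori.** For $v=(\mu,\nu)\in P\oplus P^*$, put $X(v)=q^{(\mu,\nu)/2}x^\mu\Gamma_\nu$. Then
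$$X(v)X(v')=q^{\{v,v'\}/2}X(v+v'),\qquad \{v,v'\}=(\nu,\mu')-(\nu',\mu).$$
This form is nondegenerate. Let $\mathbb T$ and $\mathbb T_{\mathbb K}$ be the spans of the $X(v)$ over $\Bbbk$ and over $\mathbb K$.

Call a subset of $P$ *bounded above* if it lies in finitely many translates of $-Q_+$, and likewise for $P^*$ with $-Q_+^*$. We use three rings of series $\sum c_{\mu,\nu}X(\mu,\nu)$ over $\mathbb K$.

* In $\mathcal B$, the $\nu$ that occur are bounded above, and for each $\nu$ the $\mu$ are bounded above.
* In $\mathbb T^y\subset\mathcal B$, each $\nu$ occurs with finitely many $\mu$.
* In $\mathbb T^z\subset\mathcal B$, the set of all $\mu$ is bounded above, and each $\mu$ occurs with finitely many $\nu$.

The ring $\mathcal B$ embeds in a Malcev–Neumann skew field, in which we take all inverses. The ring $\mathbb T^z$ contains $\mathcal D$, $\mathcal C$ and $U^{\pm1}$, and it acts on Laurent series in $z$.

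The formula $\tau X(\mu,\nu)=X(\mu+\nu,\nu)$ extends $\tau$ to automorphisms of $\mathcal B$ and $\mathbb T^y$, and $\tau\mathcal C\subset\mathcal C$. The formula $\iota X(\mu,\nu)=X(-\mu,\nu)$ defines an anti-involution of $\mathbb T^y$ with $\iota\tau=\tau^{-1}\iota$.

Put
$$v_{a,n}=(n\omega_a,\omega_a^*),\qquad g_{a,n}=(n\alpha_a,\alpha_a^*),\qquad X_{a,n}=X(v_{a,n}),\qquad Y_{a,n}=X(-g_{a,n})=q_a^nz_a^ny_a.$$
Then
$$\{g_{a,l},v_{b,n}\}=u_a\delta_{ab}(n-l),\qquad \{v_{a,n},v_{b,n'}\}=n'\Lambda_{ab}-n\Lambda_{ba}.\tag{4.6}$$

Let $\varphi_a(Y)=(Y;q_a)_\infty\in\mathbb K[[Y]]$. This is the series with constant term $1$ that satisfies $\varphi_a(Y)=(1-Y)\varphi_a(q_aY)$. Set
$$\Phi_{a,n}=\varphi_a(Y_{a,n}),\qquad N=\prod_a\Phi_{a,0}.$$
Conjugation by $\Phi_{a,n}^{\pm1}$ multiplies a monomial by finitely many factors $(1-q_a^kY_{a,n})^{\pm1}$. So it preserves series with coefficients in $\Bbbk$.

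Define the **Fourier transform** by $F(D)=U^{-1}DU$. By (4.2) and Proposition 3.1,
$$F(D_{\omega_a^*})=X_{a,0},\qquad F(K_a^+)=q^{\Lambda_{aa}/2}X_{a,1},\qquad F(K_a^-)=q^{\Lambda_{aa}/2}N^{-1}X_{a,-1}N.\tag{4.7}$$
For the last formula we used $N^{-1}X_{a,-1}N=X_{a,-1}(1-y_a)$. Here and below we also use that the points $q^\lambda$, with $\lambda$ in any translate of $P_+$, are Zariski dense.

**Lemma 4.3.** *For $D\in\mathcal A$ we have $F(D)\in\mathbb T_{\mathbb K}$ and $F(D^*)=N^{-1}\iota(F(D))N$.*

*Proof.* Write $F(D)=\sum x^\mu d_\mu(\Gamma)$ and $F(D^*)=\sum x^\mu d^*_\mu(\Gamma)$ in $\mathbb T^z$. Suppose $\lambda$ and $\lambda+\mu$ are dominant. By (4.2), $d_\mu(q^\lambda)$ is the coefficient of $\Pi_{\lambda+\mu}$ in $D\Pi_\lambda$. Hence
$$d_\mu(q^\lambda)N_{\lambda+\mu}=d^*_{-\mu}(q^{\lambda+\mu})N_\lambda .$$
So $d_\mu\ne0$ implies $d^*_{-\mu}\ne0$. The set of such $\mu$ and its negative are both bounded above, so the set is finite.

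By (2.3), $N_{\lambda+\mu}/N_\lambda$ is the value at $\Gamma=q^\lambda$ of the rational function $x^{-\mu}Nx^\mu N^{-1}$. The displayed identity therefore gives the second claim. ∎

## 5. The Fourier transform of the Gaussian

Order $I\times\mathbb Z$ by the slope $n/t_a$, breaking ties by a fixed order on $I$. List its elements increasingly as $p_j$, $j\in\mathbb Z$, with $p_1$ the first of positive slope. Define $G_j\in\mathbb T^y$ for all $j\in\mathbb Z$ by
$$G_0=1,\qquad G_j=G_{j-1}\Phi_{p_j}.$$
Put $h=\sum_at_a$. Since $\tau\Phi_{a,n}=\Phi_{a,n+t_a}$, we have $G_{j+h}=G_h\tau(G_j)$.

Let $G=U^{-1}\tau(U)$ and $\Theta(f)=G\tau(f)G^{-1}$. Then $F\tau=\Theta F$ on $\mathcal B$.

**Proposition 5.1.** *We have $G=G_h$. That is, $G$ is the product of the $\Phi_{a,n}$ with $0<n/t_a\le1$, in order of increasing slope.*

*Proof.* By Proposition 4.2, $G\in\mathcal C$. Write $G=\sum_{\eta\in Q_+^*}G^{(\eta)}$ with $G^{(\eta)}\in\mathbb K[[z]]\Gamma_{-\eta}$. Since $\tau$ fixes the $y$-free part of $U$, we have $G^{(0)}=1$.

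**Step 1: $G\in\mathbb T^y$.** Let $X$ be one of the monomials $\tau X_{a,0}$ or $\tau X_{a,1}$. By (4.7), Lemma 4.3 and $\tau\mathcal A=\mathcal A$, the element $f=GXG^{-1}$ lies in $\mathbb T_{\mathbb K}$. Comparing $y$-degrees in $GX=fG$ expresses $G^{(\eta)}X-XG^{(\eta)}$ through $f$ and the $G^{(\eta')}$ with $\eta'<\eta$. By induction, this commutator is a finite sum. So all but finitely many monomials of $G^{(\eta)}$ commute with $X$.

The exponents of these $X$ form a basis of $P\oplus P^*$. Only the trivial monomial commutes with all of them. Hence $G^{(\eta)}$ is a finite sum.

**Step 2: a reflection identity.** For $f\in\mathbb T^y$ put $f^\star=N^{-1}\iota(f)N$. By (2.4) and Lemma 4.3, $\Theta((\Theta f)^\star)=f^\star$ for $f\in F(\mathcal A)$. Written out, this says that
$$NG\,\tau(N)^{-1}\,\tau\iota(G)^{-1}$$
commutes with $\iota(f)$. Taking $f=X_{a,0}$ and $f=X_{a,1}$ shows that this series is a scalar. Its $y$-free part is $1$. Hence
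$$M:=G\,\tau(N)^{-1}=N^{-1}\,\tau\iota(G).$$

Consider a monomial $\prod z_a^{k_a}\prod y_a^{l_a}$ of $M$. The first expression for $M$ lies in $\mathcal C$. The map $\tau\iota$ replaces the exponent $k_a$ by $t_al_a-k_a$, and $G\in\mathcal C$. So the two expressions together give
$$0\le l_a\le k_a\le(t_a-1)\,l_a.\tag{5.1}$$
If all $t_a=1$, then $M=1$ and $G=\tau(N)=G_h$. This settles case (T), and in particular all simply-laced systems.

**Step 3: non-simply-laced case (U).** Let $J=\{a:t_a>1\}$, and let $t$ be the common value of $t_a$ on $J$. The system $R_J$ is irreducible and simply laced. By (5.1), $M=[M]_J$. Since $U\in\mathcal C$, the series $[U]_J$ involves only $y_a,z_a$ with $a\in J$, and $[\tau U]_J=\tau[U]_J$.

These variables satisfy $y_az_b=q^{(\alpha_a^\vee,\alpha_b)}z_by_a$, exactly as for the simply-laced system $R_J$ itself. The operators $E_{J'}$ for $J'\subset J$ are also the same in both settings. By the recursion (4.5), $[U]_J$ is the series $U$ of $R_J$.

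Let $\tau_J$ be the Gaussian automorphism of $R_J$. It fixes $z_a$ and sends $y_a$ to $qz_ay_a$. Thus $\tau_J^n(y_a)=Y_{a,n}$, and $\tau=\tau_J^t$ on these variables. Step 2 for $R_J$ gives $\tau_J[U]_J=[U]_J\prod_{a\in J}\Phi_{a,1}$. Iterating this $t$ times, we obtain
$$M=[U]_J^{-1}\,\tau_J^t([U]_J)\prod_{a\in J}\Phi_{a,t}^{-1}=\prod_{a\in J}\Phi_{a,1}\cdots\prod_{a\in J}\Phi_{a,t-1}.$$
Hence $G=M\tau(N)=G_h$. ∎

## 6. Proof of Theorem A

Put $n_a(j)=\max\{n:(a,n)\le p_j\}$ and
$$S_j=\{(a,n):n=n_a(j)\text{ or }n=n_a(j)+1\}.$$
The vectors $v_{a,n}$ with $(a,n)\in S_j$ form a basis of $P\oplus P^*$. Define
$$\widehat{\mathcal Q}_{a,n}=G_jX_{a,n}G_j^{-1}\qquad\text{for any $j$ with }(a,n)\in S_j.$$
The admissible $j$ form an interval. Two admissible $G_j$ differ by factors $\Phi_{b,l}$ with $b\ne a$ or $(b,l)=(a,n)$. These factors commute with $X_{a,n}$ by (4.6). So the definition does not depend on $j$.

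Proposition 5.1 gives $\Theta\widehat{\mathcal Q}_{a,n}=\widehat{\mathcal Q}_{a,n+t_a}$. Also $G_0=1$ and $G_{-|I|}=N^{-1}$. By (4.7), the elements $\mathcal Q_{a,n}=F^{-1}(\widehat{\mathcal Q}_{a,n})$ satisfy the three defining conditions of Theorem A. Since $t_a\le3$, every $n$ is congruent to $0$ or $\pm1$ modulo $t_a$. Hence the family is unique and lies in $\mathcal A$.

Assume the inequality in (1.1). Then some real $s$ satisfies $|t_as-n|<1$ and $|t_bs-n'|<1$. Let $p_j$ be the last element of slope at most $s$. Both $(a,n)$ and $(b,n')$ lie in $S_j$, so (1.1) follows from (4.6).

Now let $p_j=(a,n)$. Since $X_{a,n+1}Y_{a,n}=q_aY_{a,n}X_{a,n+1}$, we have
$$G_{j-1}^{-1}\widehat{\mathcal Q}_{a,n+1}G_{j-1}=(1-Y_{a,n})X_{a,n+1}=X(v_{a,n+1})-q_a^{-1/2}X(v_{a,n+1}-g_{a,n}).\tag{6.1}$$
Both $(a,n-1)$ and $(a,n)$ lie in $S_{j-1}$, and $X_{a,n+1}X_{a,n-1}=q^{-\Lambda_{aa}}X_{a,n}^2$. Therefore
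$$q^{\Lambda_{aa}}\widehat{\mathcal Q}_{a,n+1}\widehat{\mathcal Q}_{a,n-1}=\widehat{\mathcal Q}_{a,n}^2-G_{j-1}X(2v_{a,n}-g_{a,n})G_{j-1}^{-1}.$$

For $b\neq a$ we have $m_{ab}t_b/t_a=-C_{ba}\in\mathbb Z$. Hermite's identity $\sum_{k=0}^{r-1}\lfloor s+k/r\rfloor=\lfloor rs\rfloor$ then gives
$$2v_{a,n}-g_{a,n}=\sum_{b\ne a}\sum_{k=0}^{m_{ab}-1}v_{b,\lfloor nt_b/t_a+k/m_{ab}\rfloor}.\tag{6.2}$$
All indices on the right lie in $S_{j-1}$, because $n_b(j-1)\le nt_b/t_a\le n_b(j-1)+1$. This proves (1.2). The remaining assertions are Proposition 3.1. ∎

## 7. Proofs of Theorem B and Corollary C

Let $\mathbb T_j=G_j\mathbb TG_j^{-1}$. This is the ring of Laurent polynomials over $\Bbbk$ in the $\widehat{\mathcal Q}_{a,n}$ with $(a,n)\in S_j$. Note that $\Theta\mathbb T_j=\mathbb T_{j+h}$.

**Proposition 7.1.** $F(\mathcal A)=\bigcap_{j\in\mathbb Z}\mathbb T_j$.

*Proof.* **Step 1: $F(\mathcal A)\subset\mathbb T$.** Let $U^\circ\in\mathbb K[[z]]$ be the $y$-free part of $U$. By (4.2) and (3.1),
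$$U^\circ\Gamma_\nu(U^\circ)^{-1}=c_\nu\Gamma_\nu\qquad(\nu\in P_+^*).\tag{7.1}$$
Here $c_\nu$ is a unit both in $\mathcal O$ and in $\Bbbk[[z]]$.

Proposition 5.1 gives $\tau^l(U)=UG_{lh}$. As $l\to\infty$, the left side tends $z$-adically to $U^\circ$. So $U=U^\circ\lim_lG_{lh}^{-1}$. It follows that conjugation by $U^{\pm1}$ preserves the series in $\mathbb T^z$ with coefficients in $\Bbbk$. Together with Lemma 4.3, this gives $F(\mathcal A)\subset\mathbb T$.

**Step 2: $F(\mathcal A)\subset\mathbb T_j$ for all $j$.** Since $\tau\mathcal A=\mathcal A$, Step 1 gives $F(\mathcal A)\subset\mathbb T_{lh}$ for all $l\in\mathbb Z$. It remains to show that $\mathbb T_i\cap\mathbb T_k\subset\mathbb T_j$ for $i<j<k$.

Let $f\in\mathbb T_i\cap\mathbb T_k$, and put $f'=G_j^{-1}fG_j$. Let $\Sigma_1$ and $\Sigma_2$ be the real cones generated by the $g_{p_l}$ with $i<l\le j$ and with $j<l\le k$, respectively. The series $f'$ is the conjugate of an element of $\mathbb T$ by $G_j^{-1}G_i$, and also the conjugate of an element of $\mathbb T$ by $G_j^{-1}G_k$. So it has coefficients in $\Bbbk$. Its support lies in finitely many translates of $-\Sigma_1$, and also in finitely many translates of $-\Sigma_2$.

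The ambient vector space is the direct sum, over $a$, of the planes spanned by the $g_{a,n}$. In the $a$-th plane, the generators of $\Sigma_1$ have $n\le n_a(j)$ and those of $\Sigma_2$ have $n>n_a(j)$. Hence $\Sigma_1\cap\Sigma_2=\{0\}$, and translates of these two cones have bounded intersection. So $f'$ has finite support, and $f\in\mathbb T_j$.

**Step 3: the converse.** Let $0\ne f\in\bigcap_j\mathbb T_j$, and put $D=UfU^{-1}\in\mathbb T^z$. We show in three parts that $D\in\mathcal A$.

*(a) Each $\Gamma_\eta$ has its coefficient in $\mathcal O$.* Choose a product $X$ of the $X_{a,0}$ and $X_{a,1}$ such that $Xf$ is a polynomial in them. By (4.7), the elements $A_1=UXU^{-1}$ and $A_2=UXfU^{-1}$ lie in $\mathcal A$, and $A_1D=A_2$. By (7.1),
$$A_1=c\,\Gamma_\nu\Big(1+\sum_{0\ne\eta\in Q_+^*}f_\eta\Gamma_{-\eta}\Big)$$
for some $\nu\in P_+^*$, some unit $c\in\mathcal O$ and some $f_\eta\in\mathcal O$. Inverting $A_1$ by a geometric series proves (a).

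*(b) Only finitely many $\Gamma_\eta$ occur.* For a nonzero element of $\mathbb T^z$, let $\deg$ be the maximum of $(\mu,\rho)$ over its support. This degree is additive on products.

For every $l\ge0$ we have $\Theta^{-l}f\in\mathbb T$, so $\tau^{-l}D=U\Theta^{-l}(f)U^{-1}$ lies in $\mathbb T^z$. Since $A_1$ and $A_2$ involve finitely many translations, there is a constant $c_0$ with
$$\deg\tau^{-l}D=\deg\tau^{-l}A_2-\deg\tau^{-l}A_1\le c_0(l+1).$$
If $(\mu,\eta)$ lies in the support of $D$, this gives $(\mu-l\eta,\rho)\le c_0(l+1)$ for all $l\geq0$. Hence $(\eta,\rho)\ge-c_0$. The set of such $\eta$ is also bounded above, so it is finite. With (a), this shows $D\in\mathcal D$.

*(c) $D$ preserves $V$.* Write $f=\sum x^\mu d_\mu(\Gamma)$. Since $f\in\mathbb T_{-|I|}=N^{-1}\mathbb TN$, there are Laurent polynomials $d'_\mu$ with
$$d_\mu=d'_\mu\prod_a\frac{\varphi_a(y_a)}{\varphi_a(q_a^{-\mu_a}y_a)},\qquad \mu_a=(\mu,\alpha_a^\vee).$$
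The $a$-th factor is $\prod_{k=0}^{-\mu_a-1}(1-q_a^ky_a)$ if $\mu_a\le0$. It is $\prod_{k=1}^{\mu_a}(1-q_a^{-k}y_a)^{-1}$ if $\mu_a>0$.

Evaluate at a dominant $\lambda$, where $y_a=q_a^{-\lambda_a}$. No denominator vanishes, and the $a$-th factor vanishes if $\lambda_a+\mu_a<0$. So $fx^\lambda$ is a combination of dominant monomials. Hence $D\Pi_\lambda=Ufx^\lambda$ is a combination of the $\Pi_\kappa$, and $D$ preserves $\mathbb K\otimes V$. By (a), the expansion of $Dg$ has coefficients in $\Bbbk$ for $g\in V$. Thus $DV\subset V$. ∎

We use the following facts from [BZ, §§3–5], stated in our notation. The parameter called $q^{1/2}$ there is our $q^{1/m}$.

1. A quantum seed without frozen variables consists of a toric frame $\mathsf M$ on a lattice with basis $(e_k)$, and exchange vectors $b_k$ satisfying $\{b_k,e_l\}=d_k\delta_{kl}$ with $d_k>0$. The $b_k$ are the columns of the exchange matrix.
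2. Mutation at $k$ replaces $\mathsf M(e_k)$ by $\mathsf M(-e_k+[b_k]_+)+\mathsf M(-e_k+[-b_k]_+)$, where $[\,\cdot\,]_+$ takes positive parts of coordinates. The result is a quantum seed with the same numbers $d_l$.
3. The *upper bound* of a seed is the intersection of its Laurent ring with those of its one-step mutations. It is invariant under mutation, also when some variables are frozen and inverted. It therefore equals the upper cluster algebra [BZ, Theorem 5.1].

*Proof of Theorem B.* We work with Fourier transforms and extend scalars to $\Bbbk[\mathrm i]$. This is a free extension, so it commutes with the intersections below.

Define a seed $\mathbf s_j$ as follows. Its frame is
$$\mathsf M_j(\mu,\nu)=\chi(\nu)\,G_jX(\mu,\nu)G_j^{-1},$$
and its basis is $\{v_{a,n}:(a,n)\in S_j\}$. For $n=n_a(j)$, attach the exchange vector $-g_{a,n+1}$ to $v_{a,n}$, and the exchange vector $g_{a,n}$ to $v_{a,n+1}$. By (4.6) this is a quantum seed, with $d=u_a$ at both positions. For $j=0$,
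$$-g_{a,1}=\sum_b\big((C_{ba}-C^*_{ba})v_{b,0}-C_{ba}v_{b,1}\big),\qquad g_{a,0}=\sum_bC^*_{ba}v_{b,0}.$$
So the exchange matrix of $\mathbf s_0$ is $B$.

Let $p_j=(a,n)$, and mutate $\mathbf s_{j-1}$ at $v_{a,n-1}$. The exchange vector there is $-g_{a,n}$, and (6.2) shows that $[g_{a,n}]_+=2v_{a,n}$. The new variable is therefore
$$\mathsf M_{j-1}(v_{a,n+1})+\mathsf M_{j-1}(v_{a,n+1}-g_{a,n}).$$
Since $\chi(-\alpha_a^*)=-q_a^{-1/2}$, equation (6.1) identifies this with $\mathsf M_j(v_{a,n+1})$. So the mutated seed has the same cluster as $\mathbf s_j$. It also has the same exchange vectors, because the nondegenerate form and the numbers $d_k$ determine them. Thus the $\mathbf s_j$ form a mutation sequence, and every $\chi(\omega_a^*)\widehat{\mathcal Q}_{a,n}$ is a cluster variable.

In particular, the upper cluster algebra is contained in $\bigcap_j\mathbb T_j$. Conversely, let $f\in\bigcap_j\mathbb T_j$, and fix a position $k$. Every position is eventually mutated, so there is a least $j\ge0$ with $\mathbf s_{j+1}=\mu_k\mathbf s_j$. Then $f$ is Laurent in $\mu_k\mathbf s_j$.

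Suppose that $f$ is Laurent in $\mu_k\mathbf s_i$ for some $i$ with $0<i\le j$. Write $\mathbf s_{i-1}=\mu_{k'}\mathbf s_i$, where $k'\ne k$, and freeze all positions except $k$ and $k'$. Then $f$ lies in the upper bound of the resulting seed $\mathbf s_i$. By fact 3 it lies in that of $\mathbf s_{i-1}$, so it is Laurent in $\mu_k\mathbf s_{i-1}$.

By descending induction, $f$ is Laurent in $\mu_k\mathbf s_0$. This holds for every $k$, so $f$ lies in the upper cluster algebra. Proposition 7.1 completes the proof. ∎

*Proof of Corollary C.* Multiplication by an element of $V$ lies in $\mathcal A$ and is fixed by $\tau$. By Proposition 7.1 it is a Laurent polynomial in the $\mathcal Q_{a,0},\mathcal Q_{a,1}$.

Conversely, let $f\in\mathbb T$ be fixed by $\Theta$. Then $f\in\mathbb T_{lh}$ for all $l$. By Step 2 in the proof of Proposition 7.1, $f\in\mathbb T_j$ for all $j$. Hence $f=F(D)$ for some $D=\sum f_\nu\Gamma_\nu\in\mathcal A$ with $\tau D=D$. This means $f_\nu(q^{(\nu,\nu)/2}x^\nu-1)=0$, so $f_\nu=0$ for $\nu\ne0$. Thus $D$ is multiplication by $D(1)\in V$. Finally, $V$ is the polynomial ring on the fundamental characters. ∎
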